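\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\mathbf{e}}

\title{A short proof of the composite Wiener-Hopf factorization\\ for subdiffusive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a L\'evy process run with the inverse of an independent, strictly increasing subordinator, and let $b$ be a further independent subordinator. Constantinescu, Loeffen and Patie determined the joint law of the time at which $\X$ first exceeds the boundary $a+b$ and of the overshoot at that time. We give a short and self-contained proof of their theorem. A direct comparison of two sample paths locates the passage time, and the discounting is handled by sending the boundary to infinity at an exponential time. The argument uses no excursion theory, no ladder process and no change of measure, and it treats the discounted and undiscounted cases together.
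\end{abstract}

\noindent\textbf{AMS 2020 subject classifications:} Primary: 60G51, 60K15. Secondary: 60G40.

\section{Introduction and main results}\label{sec:intro}

A L\'evy process whose clock is the inverse of a subordinator models a particle that is repeatedly trapped. Such processes arise as scaling limits of continuous-time random walks \cite{MS} and are widely used to describe anomalous diffusion \cite{MK}. In risk theory they include the claim process of the fractional Poisson model \cite{BS}, in which ruin is a passage over an affine boundary.

The trapping destroys the Markov property, so the fluctuation theory of L\'evy processes does not apply directly. When the underlying process is compound Poisson with positive jumps and the boundary is affine, one can use the random walk embedded at the claim instants, as in any renewal risk model \cite{AA}. The general problem, with a boundary driven by a subordinator, was solved by Constantinescu, Loeffen and Patie \cite{CLP} through an identity that they call a composite Wiener-Hopf factorization. The purpose of this paper is to prove their theorem by a much shorter route.

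Throughout, $X$, $k$ and $b$ are independent L\'evy processes issued from $0$, with c\`adl\`ag paths, and $k$ and $b$ are subordinators. Their exponents are defined by
\[
\E\big[e^{izX_s}\big]=e^{s\Psi(z)},\qquad \E\big[e^{-uk_s}\big]=e^{-s\phi_k(u)},\qquad \E\big[e^{-ub_s}\big]=e^{-s\phi_b(u)},
\]
for $s\geq0$, $z\in\R$ and $\Re(u)\geq0$. The subordinator $b$ may be a pure drift or zero. As in \cite{CLP}, we assume that $k$ has a positive drift or an infinite L\'evy measure, so that its paths are a.s.~strictly increasing and unbounded. The subdiffusive process is
\[
\X_t=X_{\ell_t},\qquad \ell_t=\inf\{s>0;\: k_s>t\},\qquad t\geq0 .
\]
For $a\geq 0$ we set
\begin{equation}\label{eq:YT}
Y_t=\X_t-b_t,\qquad \T_a=\inf\{t>0;\: Y_t>a\},
\end{equation}
so that $\T_a$ is the first passage time of $\X$ over $a+b$ and $Y_{\T_a}-a$ is the overshoot. We shall compare these with
\begin{equation}\label{eq:Ztau}
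Z_s=X_s-b_{k_s},\qquad \tau_a=\inf\{s>0;\: Z_s>a\}.
\end{equation}
Our conventions are $\inf\emptyset=\infty$ and $k_\infty=\infty$.

\bigskip

\noindent\textbf{The earlier proof.} The only earlier proof we know of is that of \cite{CLP}. Our description and the statement numbers refer to its arXiv version. It first establishes that $\T_a=k_{\tau_a}$ (Lemmas 3.2 and 3.3 there). This uses excursion theory to place $\T_a$ in the range of $k$, followed by a case analysis, involving the ladder height process of $Z$, for the paths with zero overshoot. The pair $(Z,k)$ is then shown to be a bivariate L\'evy process (Lemma 3.4). It is transferred to the canonical space, where a two-dimensional Esscher transform (Lemma 3.5) is applied at a stopping time. Finally, the Pecherskii-Rogozin identity \cite{PR} is quoted, and the undiscounted case is obtained as a limit.

\bigskip

\noindent\textbf{The present proof.} We keep from \cite{CLP} the process $Z$, the identity $\T_a=k_{\tau_a}$, and the use of the fact that $X$ and $k$ never jump together. We make two changes.

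First, we do not examine the paths at the passage time. We show that whenever $Y_t>a$, there is an $r$ with $k_r\leq t$ and $Z_r>a$. Since a strict inequality survives a small shift in time, this takes a few lines, and zero overshoots need no special care.

Second, we use the classical reading of a discount factor as a survival probability, and let the boundary jump to $+\infty$ at an independent exponential time. This turns $Z$ into a killed L\'evy process, which is identified by the usual computation for subordinated processes \cite[Section 30]{Sato}. That single computation replaces both the bivariate process and the change of measure.

What remains is the Pecherskii-Rogozin identity. We include its short derivation, which is that of Alili and Kyprianou \cite[Lemma 1 and Section 3.1]{AK}. They trace the idea back to Darling, Liggett and Taylor \cite{DLT}.

\bigskip

The rest of this section contains the statements. Section \ref{sec:ex} gives two brief examples, and Section \ref{sec:proofs}, which does not depend on them, contains the proofs.

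\subsection{The composite Wiener-Hopf factorization}

For $\lambda\geq0$, the symbol $\e_\lambda$ denotes an exponential variable of rate $\lambda$, independent of all the processes in play, with $\e_0=\infty$. The positive Wiener-Hopf factor of a L\'evy process $W$ is
\begin{equation}\label{eq:WH}
\Phi(\lambda;z)=\E\Big[\exp\Big(iz\sup_{0\leq s<\e_\lambda}W_s\Big)\Big],\qquad \lambda>0,\ \Im(z)\geq0 .
\end{equation}
Including the endpoint $\e_\lambda$ in the supremum changes nothing, as $W$ is a.s.~continuous there. If $W$ drifts to $-\infty$, then \eqref{eq:WH} also makes sense for $\lambda=0$, and it equals the limit as $\lambda\downarrow0$ by dominated convergence. The following is \cite[Theorem 1.4]{CLP}.

\begin{theo}\label{thm:main}
For $q\geq0$ and $z\in\R$, put
\begin{equation}\label{eq:Psiq}
\Psi_q(z)=\Psi(z)-\phi_k\big(\phi_b(iz)+q\big)+\phi_k(q).
\end{equation}
\begin{enumerate}[(1)]
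\item\label{it:1} Each $\Psi_q$ is the characteristic exponent of a L\'evy process. We write $\Phi_q$ for its positive Wiener-Hopf factor.
\item\label{it:2} Suppose that $q>0$, or that $q=0$ and the L\'evy process with exponent $\Psi_0$ drifts to $-\infty$. Then, for all $p>0$ and $v\geq0$ with $p\neq v$,
\begin{equation}\label{eq:main}
\E\Big[e^{-q\T_{\e_p}-v(Y_{\T_{\e_p}}-\e_p)}\,\I_{\{\T_{\e_p}<\infty\}}\Big]
=\frac{p}{p-v}\left(1-\frac{\Phi_q(\phi_k(q);ip)}{\Phi_q(\phi_k(q);iv)}\right).
\end{equation}
\item\label{it:3} If the L\'evy process with exponent $\Psi_0$ is not identically zero and does not drift to $-\infty$, then $\T_a<\infty$ a.s.~for every $a\geq0$.
\end{enumerate}
\end{theo}

\begin{rem}
The zero process is not explicitly excluded in \cite{CLP}, but item \eqref{it:3} is false for it. If $\Psi_0\equiv0$, as happens when $X=b=0$, then $Z\equiv0$, and Lemma \ref{lem:path} below gives $\T_a=\infty$ a.s.~for every $a\geq0$.
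\end{rem}

\subsection{Passage over a boundary with a fixed starting point}

We obtain \eqref{eq:main} by integrating an identity that holds for each $a$. It also shows what the factor $\Phi_q(\phi_k(q);\cdot)$ means for the original process.

\begin{prop}\label{prop:fixed}
Let $q$ be as in Theorem \ref{thm:main}\eqref{it:2}, and set $M_q=\sup_{0\leq t<\e_q}Y_t$. Then $M_q$ is a.s.~finite, $\E[e^{izM_q}]=\Phi_q(\phi_k(q);z)$ for $\Im(z)\geq0$, and, for all $a,v\geq0$,
\begin{equation}\label{eq:fixed}
\E\Big[e^{-q\T_a-v(Y_{\T_a}-a)}\,\I_{\{\T_a<\infty\}}\Big]
=\frac{\E\big[e^{-v(M_q-a)}\,\I_{\{M_q>a\}}\big]}{\E\big[e^{-vM_q}\big]}.
\end{equation}
\end{prop}

\begin{rem}
When $k_s=s$ and $b=0$, formula \eqref{eq:fixed} is \cite[Lemma 1]{AK}. Thus that formula holds unchanged for $Y$, although $Y$ is in general not Markov.
\end{rem}

\section{Examples}\label{sec:ex}

The first example illustrates Proposition \ref{prop:fixed}. The second shows why the jumps of $X$ and $k$ must be kept apart.

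\subsection{The fractional kinetic process}

Take $\Psi(z)=-z^2$, $\phi_k(u)=u^\alpha$ with $0<\alpha<1$, and $b_t=ct$ with $c>0$. Then $\Psi_q$ is the exponent of a Brownian motion minus an independent subordinator. This process drifts to $-\infty$ when $q=0$, and its Laplace exponent is
\[
\psi(u)=u^2-(q+cu)^\alpha+q^\alpha,\qquad u\geq 0.
\]
As it has no positive jumps, its supremum up to time $\e_\lambda$ is exponential, with rate the largest root of $\psi(u)=\lambda$, see \cite[Chapter VII]{Bertoin}. Hence $M_q$ is exponential with rate $\rho_q$, the positive solution of $\rho^2=(q+c\rho)^\alpha$. Taking $v=0$ in \eqref{eq:fixed} gives
\[
\E\big[e^{-q\T_a}\,\I_{\{\T_a<\infty\}}\big]=e^{-\rho_qa},\qquad \P(\T_a<\infty)=\exp\big(-a\,c^{\alpha/(2-\alpha)}\big),
\]
in agreement with \cite[Proposition 1.6]{CLP}.

\subsection{Simultaneous jumps}

Drop the independence of $X$ and $k$, let $X=k$ be a stable subordinator, and let $b_t=t$. Then $Z\equiv0$ and $\tau_a=\infty$. On the other hand, $Y_t=k_s-k_{s-}$ at $t=k_{s-}$. Since $k$ has arbitrarily large jumps, $\T_a<\infty$ a.s., and the identity $\T_a=k_{\tau_a}$ fails.

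\section{Proofs}\label{sec:proofs}

We use the following textbook facts, see \cite{Bertoin,Sato}. A L\'evy process has no fixed jump time and has the strong Markov property. Every infinitely divisible law is the law at time $1$ of a L\'evy process. For item \eqref{it:3} only, we also use that a non-zero real L\'evy process either drifts to $-\infty$ or is a.s.~unbounded above \cite[Proposition 37.10]{Sato}.

\subsection{Two lemmas}

The first lemma compares the paths of $Y$ and $Z$, defined in \eqref{eq:YT} and \eqref{eq:Ztau}.

\begin{lem}\label{lem:path}
Almost surely, for all $a\geq0$, we have $\T_a=k_{\tau_a}$, and $Y_{\T_a}=Z_{\tau_a}$ when these times are finite.
\end{lem}

\begin{proof}
The subordinator $k$ has countably many jump times. Being independent of $k$, the process $X$ is a.s.~continuous at all of them. Fix such an outcome.

As $k$ is strictly increasing, $\ell_{k_s}=s$, and therefore $Y_{k_s}=Z_s$ for all $s\geq 0$. So $Z_s>a$ implies $\T_a\leq k_s$, and the right-continuity of $k$ gives $\T_a\leq k_{\tau_a}$.

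Conversely, let $Y_t>a$ and put $s=\ell_t$. Then $X_s>a+b_t$, $s>0$, and $k_{s-}\leq t\leq k_s$. We claim that there is an $r$ with
\[
k_r\leq t\qquad\text{and}\qquad X_r>a+b_t .
\]
If $k_s=t$, take $r=s$. Otherwise $k$ jumps at $s$, so $X$ is continuous at $s$, and any $r<s$ close enough to $s$ will do. Since $b$ is non-decreasing, $Z_r\geq X_r-b_t>a$, whence $k_{\tau_a}\leq k_r\leq t$. Taking the infimum over $t$ gives $k_{\tau_a}\leq\T_a$.

Thus $\T_a=k_{\tau_a}$, and $Y_{\T_a}=Y_{k_{\tau_a}}=Z_{\tau_a}$ when $\tau_a<\infty$.
\end{proof}

Now fix $q\geq0$. Sending $b$ to $+\infty$ at time $\e_q$ replaces $Z$ by the right-continuous process
\[
Z^\dagger_s=\begin{cases} Z_s&\text{if } k_s<\e_q,\\ -\infty&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:kill}
The function $\Psi_q$ is the characteristic exponent of a L\'evy process $W$. Moreover, $Z^\dagger$ has the same law as the process $W^\dagger$ obtained by sending $W$ to $-\infty$ from an independent time $\eta=\e_{\phi_k(q)}$ onwards.
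\end{lem}

\begin{proof}
Let $0=s_0<s_1<\dots<s_n$, $h_j=s_j-s_{j-1}$ and $z_1,\dots,z_n\in\R$. Conditioning on $k$, and then using the independence of its increments, we get
\begin{align}
\E\Big[\I_{\{k_{s_n}<\e_q\}}\prod_{j=1}^n e^{iz_j(Z_{s_j}-Z_{s_{j-1}})}\Big]
&=\E\Big[\prod_{j=1}^n e^{h_j\Psi(z_j)-(\phi_b(iz_j)+q)(k_{s_j}-k_{s_{j-1}})}\Big]\nonumber\\
&=e^{-s_n\phi_k(q)}\prod_{j=1}^n e^{h_j\Psi_q(z_j)}.\label{eq:fdd}
\end{align}
For $n=1$, this says that $e^{s\Psi_q}$ is the characteristic function of $Z_s$ given $k_s<\e_q$, for every $s>0$. Hence $e^{\Psi_q}$ is infinitely divisible, and $\Psi_q$, which is continuous and vanishes at $0$, is the exponent of a L\'evy process $W$.

The right-hand side of \eqref{eq:fdd} is then $\E\big[\I_{\{s_n<\eta\}}\prod_j e^{iz_j(W_{s_j}-W_{s_{j-1}})}\big]$. By uniqueness of Fourier transforms, the laws of $Z^\dagger$ and $W^\dagger$ agree on the sets of paths $\{w;\: w_{s_1}>x_1,\dots,w_{s_n}>x_n\}$ with $n\geq1$ and $x_j\in\R$. Both processes start from $0$, and these sets form a $\pi$-system generating the $\sigma$-field of $[-\infty,\infty)$-valued paths on $(0,\infty)$. So the two laws coincide.
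\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:fixed}}

Item \eqref{it:1} is part of Lemma \ref{lem:kill}. For $q=0$, the same lemma says that $Z$ is a L\'evy process with exponent $\Psi_0$. Under the hypothesis of item \eqref{it:3}, $Z$ is a.s.~unbounded above, so $\T_a=k_{\tau_a}<\infty$.

Let now $q$ be as in item \eqref{it:2}, let $a,v\geq0$, and set
\[
M=\sup_{0\leq s<\eta}W_s,\qquad \sigma=\inf\{s>0;\: W_s>a\}.
\]
The variable $M$ is a.s.~finite, and $\E[e^{izM}]=\Phi_q(\phi_k(q);z)$ by the definition \eqref{eq:WH}.

Since $k$ is increasing and right-continuous, $Z^\dagger$ exceeds $a$ if and only if $k_{\tau_a}<\e_q$, and its overshoot is then $Z_{\tau_a}-a$. By Lemma \ref{lem:path}, this event is $\{\T_a<\e_q\}=\{M_q>a\}$ and this overshoot is $Y_{\T_a}-a$. The supremum and the overshoot are measurable functionals of a right-continuous path, so Lemma \ref{lem:kill} shows that $M_q$ has the law of $M$ and that
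\begin{equation}\label{eq:transfer}
\E\Big[e^{-q\T_a-v(Y_{\T_a}-a)}\,\I_{\{\T_a<\infty\}}\Big]
=\E\Big[e^{-v(Y_{\T_a}-a)}\,\I_{\{\T_a<\e_q\}}\Big]
=\E\Big[e^{-v(W_\sigma-a)}\,\I_{\{\sigma<\eta\}}\Big].
\end{equation}

We finish as in \cite{AK}. On the event $\{\sigma<\eta\}=\{M>a\}$, we have $W_s\leq a\leq W_\sigma$ for $s<\sigma$, and hence
\[
M=W_\sigma+\sup_{0\leq s<\eta-\sigma}(W_{\sigma+s}-W_\sigma).
\]
By the strong Markov property of $W$ and the lack of memory of $\eta$, conditionally on this event the last supremum is independent of $W_\sigma$ and has the unconditional law of $M$. Therefore
\[
\E\big[e^{-v(M-a)}\,\I_{\{M>a\}}\big]=\E\big[e^{-v(W_\sigma-a)}\,\I_{\{\sigma<\eta\}}\big]\;\E\big[e^{-vM}\big].
\]
Together with \eqref{eq:transfer}, this proves Proposition \ref{prop:fixed}. Finally, integrate \eqref{eq:fixed} against $pe^{-pa}\,da$. By Tonelli's theorem, the left-hand side of \eqref{eq:main} equals
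\[
\frac{1}{\E[e^{-vM}]}\,\E\left[\int_0^{M}pe^{-pa}e^{-v(M-a)}\,da\right]
=\frac{p}{p-v}\left(1-\frac{\E[e^{-pM}]}{\E[e^{-vM}]}\right),
\]
which is its right-hand side. \qed

\end{document}
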